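\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\norm}[1]{\|#1\|_{\infty}}
\newcommand{\Tcyc}{T_{\mathrm{cyc}}}
\newcommand{\Tper}{T_{\mathrm{per}}}
\newcommand{\Tfree}{T_{\mathrm{free}}}
\newcommand{\Texit}{T_{\mathrm{exit}}}

\title{A Short Proof that Ramp Metering Maximizes Freeway Throughput\\ under Vehicle Safety Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramp Metering (RM) regulates the entry of vehicles to a freeway. Pooladsanj, Savla, and Ioannou designed RM policies that release a vehicle only into a safe gap. They proved that their Dynamic Release Rate policy keeps the expected on-ramp queues bounded whenever the load on each link is below an explicit threshold, which equals the mainline capacity when vehicles merge at the free flow speed. We give a short, elementary proof of this theorem for all initial conditions, cycle lengths, design constants, and merging speeds. For each link we count the waiting vehicles that need it, discounting each vehicle geometrically by its distance to the link. If the on-ramp of the link has a long queue, this count has negative drift. If not, the count is at most a fixed fraction of the count of the previous link, plus a constant. Jensen's inequality turns these two cases into a scalar recursion with bounded solutions. The proof needs no Markov chain theory, fluid limit, or law of large numbers, and it bounds an exponential moment of the queue sizes uniformly in time. The same recursion gives the throughput guarantee of the Renewal policy.
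\end{abstract}

\section{Introduction}\label{sec:intro}

The on-ramps of a freeway compete for the same gaps, since a vehicle admitted at one on-ramp may block entry at the next. \citet{PSI22} studied this competition at the level of individual vehicles. They proposed Ramp Metering (RM) policies that respect vehicle following safety constraints, and measured each policy by its \emph{throughput}, that is, by the demands it can serve with bounded expected queues. Their main theorem (Theorem~2 of their paper) states that the Dynamic Release Rate (DRR) policy keeps the expected queues bounded if
\[
(\tau_i/\tau-1)\rho_i<1\qquad\text{for every link } i.
\]
Here $\rho_i$ is the load on link $i$, and $\tau_i/\tau$ is the headway, in time steps, needed for a merge at on-ramp $i$. Their guarantees for the other fixed-cycle policies are derived from the proof of this theorem. When vehicles merge at the free flow speed, the condition becomes $\max_i\rho_i<1$, which is best possible up to its boundary.

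The difficulty is that blocking on a ring road is circular. The original proof works with the \emph{degree} of an on-ramp, the number of vehicles that still have to pass it, and applies the Foster--Lyapunov criterion to the squared maximum degree along a thinned Markov chain. The largest degree may belong to an on-ramp with an empty queue. The proof therefore moves backward in time and upstream along the ring, from one last idle time to the next, until it reaches an on-ramp that was busy throughout. The arrivals along this random path are then controlled by a strong law of large numbers. The sequel by \citet{PSI23} treats acyclic networks with instantaneous merging, and refers to the first paper for general merging speeds.

Rings have a longer history in communication networks. \citet{GST95} analyzed the quota policy on which the Renewal policy of \citet{PSI22} is based. For arrivals with deterministically bounded bursts, stability of work-conserving rings was proved by \citet{TG96}; see also \citet{Andrews01} and \citet{Bouillard18}. For random arrivals, the usual route is through a fluid model. \citet{DW96} proved stability of the fluid ring, and \citet{Bradley02} and \citet{Storm23} used fluid models for rings in discrete time. The argument at the fluid level is short. Returning from it to expected queue sizes, however, takes a Markov description and limit theorems such as those of \citet{Dai95} and \citet{DM95}.

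In this paper we remove the circularity by changing what is counted. Fix $\alpha<1$ close to one. Let $Z_i$ count the waiting vehicles that need link $i$, where a vehicle waiting $d$ on-ramps upstream counts as $\alpha^d$. If $Q_i$ is the queue size at on-ramp $i$, then
\[
Z_i\le Q_i+\alpha Z_{i-1}.
\]
When $Q_i$ is large, link $i$ is well used and $Z_i$ drifts down. When $Q_i$ is small, $Z_i$ is smaller than $Z_{i-1}$ by the factor $\alpha$, up to a constant. Because this factor is strictly less than one, there is no need to ask what on-ramp $i-1$ has been doing.

Families of linear functions, each of which drifts down unless the others dominate it, are the basis of the piecewise linear Lyapunov method \citep{DW96,DownMeyn97,BGT01}. Passing from drift to exponential moments is also classical \citep{Hajek82}. The undiscounted comparison of neighboring degrees appears in \citet{PSI22}. What we add is the discount, which we have not seen used for this problem, and the direct argument that it permits.

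Our contributions are the following:
\begin{itemize}
\item A self-contained proof of the DRR theorem. It consists of a count of blocked time steps, a deterministic bound on the time lost to transients, and the two cases above. Its only probabilistic ingredient is Lemma~\ref{lem:tool}, which is proved in a few lines.
\item A proof of the guarantee for the Renewal policy from the same lemma.
\item A stronger conclusion for both policies: an exponential moment of the queue sizes is bounded uniformly over all time steps. In general, such a bound does not follow from fluid stability \citep{GM10}.
\end{itemize}

Section~\ref{sec:notation} lists the notations and Section~\ref{sec:model} recalls the model. The policies and theorems are stated in Section~\ref{sec:results}, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{Notations}\label{sec:notation}

Table~\ref{tab:notation} collects the symbols that recur below.

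\begin{table}[ht]
\centering
\begin{tabular}{p{.19\textwidth}p{.73\textwidth}}
\hline
Notation & Description\\
\hline
$m$, $[m]$ & Number of on-ramps, and the set $\{1,\dots,m\}$\\
$t$, $u$ & Time in steps ($t$) and in seconds ($u$)\\
$Q_i$, $Q$ & Queue size at on-ramp $i$, and vector of queue sizes\\
$V_f$, $\tau$ & Free flow speed, and duration of a step\\
$\tau_i$, $k_i$ & Headway needed for a merge at on-ramp $i$, and $k_i=\tau_i/\tau-1$\\
$\bar n$ & Upper bound on the number of vehicles on the road\\
$\Tfree$, $\Texit$ & Upper bounds on the time to reach free flow, and on an undisturbed trip\\
$\lambda_i$, $\rho_i$ & Arrival rate at on-ramp $i$, and load on link $i$\\
$\Tcyc$, $\Tper$, $g$ & Cycle length, update period, and minimum time gap of the DRR policy\\
\hline
\end{tabular}
\caption{Recurring symbols.}\label{tab:notation}
\end{table}

\section{Problem Formulation}\label{sec:model}

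We use the model of \citet{PSI22}. A single-lane ring has $m$ on-ramps alternating with $m$ off-ramps, indexed modulo $m$ in the direction of travel. \emph{Link} $i$ runs from the merging point of on-ramp $i$ to off-ramp $i$. Each on-ramp holds a first-come first-served point queue. A released vehicle starts from rest, gains speed along an acceleration lane, and leaves at its destination off-ramp without obstructing other traffic. By the \emph{road} we mean the mainline together with the acceleration lanes. Vehicles have length $L>0$, so the road holds at most a fixed number $\bar n$ of them. The straight road is discussed in Section~\ref{sec:straight}.

\subsection{Vehicle Following Safety Constraints}

A vehicle $e$ with speed $v_e$, behind a leader with speed $v_l$, has the safety distance
\[
S_e=hv_e+S_0+\frac{v_e^2-v_l^2}{2|a_{\min}|},
\]
where $h,S_0>0$ and $a_{\min}<0$ are constants. At the free flow speed $V_f$, this corresponds to the headway $\tau=h+(S_0+L)/V_f$. Speeds $v_e$ and accelerations $a_e$ are bounded.

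A vehicle is either in the \emph{speed tracking} mode, in which it reaches $V_f$ in bounded time along a prescribed profile and then holds that speed, or in the \emph{safety} mode. Near an on-ramp it also has a \emph{virtual} leader, the vehicle predicted to be ahead of it at the merging point. Predictions assume that vehicles in the speed tracking mode stay in it and that all other vehicles keep their speed. We say that a vehicle has a \emph{violation} if its gap to its leader, or its predicted gap to its virtual leader, is less than the corresponding safety distance. The vehicles obey three rules.
\begin{itemize}
\item[(VC1)] A vehicle cruising at $V_f$ keeps this speed as long as it has no violation.
\item[(VC2)] A vehicle is released in the speed tracking mode, and a vehicle leaves this mode exactly when it has a violation. A leader that was released from the same on-ramp at least $\tau$ seconds earlier causes no violation while it stays in the speed tracking mode.
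\item[(VC3)] From any state, $\Tfree$ seconds without a release bring the road to the \emph{free flow state}. In this state, each vehicle either cruises at $V_f$ or stays in the speed tracking mode for the rest of its trip.
\end{itemize}
A vehicle that keeps cruising at $V_f$, or stays in the speed tracking mode, leaves the road within a bounded time. We denote this bound by $\Texit$.

\subsection{Demand Model and Throughput}

Step $t=0,1,\dots$ begins at $t\tau$ seconds, and $Q_i(t)$ is the queue size at that moment, before any release. During each step, a vehicle arrives at on-ramp $i$ with probability $\lambda_i$ and picks off-ramp $j$ with probability $R_{ij}$. These choices are independent of the past and across on-ramps.

A trip from on-ramp $i$ to off-ramp $j$ uses each of the links $i,i+1,\dots,j$ once. We call a vehicle an \emph{$i$-vehicle} if its trip uses link $i$. The \emph{load} $\rho_i$ is the expected number of $i$-vehicles that arrive, at all on-ramps together, in one step.

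An initial condition consists of any state of the road and any finite queues. The freeway is \emph{under-saturated} if $\limsup_{t\to\infty}\E{Q_i(t)}<\infty$ for all $i\in[m]$. For a given $R$, the \emph{throughput} of a policy is the boundary of the set of arrival rates for which this holds.

\subsection{Slot}

The mainline \emph{slots} are points spaced $\tau V_f$ apart that circle the ring at speed $V_f$. We call a vehicle \emph{nominal} if it was released at the beginning of a step and has been in the speed tracking mode ever since. As in \citet{PSI22}, the geometry is normalized so that a nominal vehicle occupies a mainline slot once it has left its acceleration lane.

\section{Ramp Metering and Performance Analysis}\label{sec:results}

Both policies below run in cycles shared by all on-ramps. When a cycle begins, each on-ramp takes its queue size as its \emph{quota}. The first vehicle in a queue, called the ego vehicle, is subject to the following release tests.
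\begin{itemize}
\item[(M1)] The current time is the beginning of a step.
\item[(M2)] The on-ramp has unused quota.
\item[(M3)] The gap from the ego vehicle to its leader is safe.
\item[(M4)] The gaps to its virtual leader and its virtual follower are predicted to be safe from the merge until the end of the acceleration lane.
\end{itemize}

We make explicit a convention of \citet{PSI22}, namely that merging is local. A release affects other traffic only through the gaps tested in (M3)--(M4). Only $i$-vehicles can make these tests fail at on-ramp $i$, and nominal vehicles from other on-ramps pass it at speed $V_f$. Since predictions are exact in the free flow state, a release that passes the tests causes no violation in that state. Thus,
\begin{equation}\label{eq:persist}
\text{the free flow state persists, and vehicles released in it stay nominal.}
\end{equation}

Let $\tau_i$ be the smallest headway between two vehicles in mainline slots that allows a release from on-ramp $i$ between them, and put $k_i=\tau_i/\tau-1$. This is a positive integer, and it equals one when vehicles from on-ramp $i$ merge at speed $V_f$.

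\subsection{Renewal Policy}

\begin{definition}[Renewal policy]
The first cycle begins once the road is in the free flow state, and nothing is released before then. An on-ramp releases a vehicle whenever (M1)--(M4) hold. A cycle ends with the step in which the last quota is used up. If all quotas are zero, it lasts one step.
\end{definition}

The following contains Theorem~1 of \citet{PSI22}.

\begin{theorem}\label{thm:renewal}
Suppose that $k_i\rho_i-(k_i-1)\lambda_i<1$ for all $i\in[m]$. Under the Renewal policy, from any initial condition, $\sup_t\E{e^{\kappa\norm{Q(t)}}}<\infty$ for some $\kappa>0$. In particular, the freeway is under-saturated.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:renewal}.
\end{proof}

\subsection{Dynamic Release Rate Policy}

This policy slows down the releases when traffic is disturbed. At the times $u=0,\Tper,2\Tper,\dots$, the disturbance is measured by
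\[
X_f(u)=\sum_{e\text{ in the safety mode}}\big(w_1|v_e(u)-V_f|+w_2|a_e(u)|\big)+w_3\sum_e\big(\delta_e(u)+\hat\delta_e(u)\big),
\]
where $w_1,w_2,w_3>0$. The terms $\delta_e(u),\hat\delta_e(u)\ge0$ are the largest amounts by which the actual and the predicted gap of $e$ fell short of the safety distance during $[u-\Tper,u]$. The second sum runs over all vehicles that were on the road in that period, and is omitted at $u=0$. Each sum has boundedly many bounded terms, so $X_f\le\bar X$ for a constant $\bar X$.

\begin{definition}[DRR policy]\label{def:drr}
Fix a positive integer $\Tcyc$ and design constants $\Tper,\gamma_1,\gamma_2,\theta^\circ>0$ and $\beta>1$. Cycles begin at the steps $0,\Tcyc,2\Tcyc,\dots$. An on-ramp releases a vehicle whenever (M1)--(M4) hold together with
\begin{itemize}
\item[(M5)] Its previous release, if any, took place at least $g$ seconds ago.
\end{itemize}
Initially $g=0$ and $\theta=\theta^\circ$. At each time $u=\Tper,2\Tper,\dots$, one of two updates is made:
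\begin{itemize}
\item if $X_f(u)\le\max\{X_f(u-\Tper)-\gamma_1,0\}$, then $g\gets\max\{g-\gamma_2,0\}$;
\item otherwise, $\theta\gets\beta\theta$ and then $g\gets g+\theta$. We call such an update an \emph{increase}.
\end{itemize}
\end{definition}

The following contains the main theorem, Theorem~2 of \citet{PSI22}.

\begin{theorem}\label{thm:drr}
Suppose that $k_i\rho_i<1$ for all $i\in[m]$. Under the DRR policy, for any initial condition, cycle length, and design constants, $\sup_t\E{e^{\kappa\norm{Q(t)}}}<\infty$ for some $\kappa>0$. In particular, the freeway is under-saturated.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:drr}.
\end{proof}

\begin{example}
To see what the discount does, let $m=3$. Suppose that $q$ vehicles wait at on-ramp $1$, all bound for off-ramp $3$, and that the network is otherwise empty. The degrees are $(q,q,q)$, so two on-ramps attain the maximum although they have nothing to release. The discounted counts are $(q,\alpha q,\alpha^2q)$. The busy on-ramp now leads by a margin proportional to $q$.
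\end{example}

\begin{remark}
The update rule for $g$ enters the proof only through the bound \eqref{eq:irregular} on the transient. By \eqref{eq:persist}, this bound also holds if $g\equiv0$ and the road starts in the free flow state. The proof therefore covers the Fixed-Cycle Quota and Greedy policies of \citet{PSI22} from such a start. Their distributed and space gap policies reduce to this case after transients of their own, which we do not revisit.
\end{remark}

\begin{remark}
The proofs use only that the arrivals in different steps are independent, identically distributed, and bounded in number. With different constants, they allow batch arrivals and dependence between on-ramps within a step.
\end{remark}

\subsection{An Outer-Estimate}

For completeness we include the converse, which is Theorem~4 of \citet{PSI22}, with essentially their proof.

\begin{theorem}\label{thm:outer}
Suppose that a policy keeps the freeway under-saturated. Suppose also that each link has a point at which the number $D(t)$ of crossings before step $t$ satisfies $\limsup_{t\to\infty}D(t)/t\le1$ almost surely. Then $\rho_i\le1$ for all $i\in[m]$.
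\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:outer}.
\end{proof}

If all merging speeds equal $V_f$, then the hypotheses of Theorems~\ref{thm:renewal} and~\ref{thm:drr} both read $\max_i\rho_i<1$. By Theorem~\ref{thm:outer}, both policies then maximize the throughput.

\subsection{Discussion of the Straight Road Configuration}\label{sec:straight}

On a straight road, the metered upstream entry serves as on-ramp $1$. The version of (VC3) that \citet{PSI22} assume in this setting gives the one above when all entries are paused. Our proofs then apply as written, with $Z_0=0$ in \eqref{eq:contraction}.

\section{Conclusion and Future Work}\label{sec:conclusion}

Discounting vehicles by their distance to a link spends a little spare capacity and gains a strict contraction between neighboring links. This reduces the analysis of the DRR policy to two cases at a single on-ramp, and it yields exponential tails for the queues. We have not tried to optimize the exponent $\kappa$. It would be useful to find its correct dependence on the number of on-ramps, and to adapt the discount to networks with merge junctions, where a link has several predecessors.

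\appendix

\section{Network Specifications}\label{app:network}

Call a step \emph{regular} if, at its beginning, $g=0$ and every vehicle on the road is nominal. For the Renewal policy we set $g\equiv0$. The next lemma accounts for the time of an on-ramp that has vehicles to release.

\begin{lemma}\label{lem:service}
Suppose that on-ramp $i$ has unused quota at the beginning of each of $T$ consecutive steps, of which at most $B$ are irregular. Let $D$ be the number of vehicles it releases in these steps, and let $D'$ be the number of $i$-vehicles released in these steps by the other on-ramps. Then
\[
T\le B+D+k_i(D'+\bar n).
\]
\end{lemma}

\begin{proof}
At a regular step with no release from on-ramp $i$, some vehicle on the road makes (M3) or (M4) fail. It is a nominal $i$-vehicle, and by (VC2) it comes from another on-ramp. It was either on the road at the first of the $T$ steps or released during them, so there are at most $D'+\bar n$ such vehicles. It remains to show that each of them blocks at most $k_i$ regular steps.

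Measure its offset, in slots, from the slot in which the ego vehicle would end up. It does not block the release if it is at least $p$ slots ahead or at least $q$ slots behind, where $(p+q)\tau=\tau_i$ by the definition of $\tau_i$. This leaves $p+q-1=k_i$ blocking offsets. The offset grows by one at every step, so each of them occurs at most once.
\end{proof}

\section{Performance Analysis Tool}\label{app:tool}

\begin{lemma}\label{lem:tool}
Let $Z(0),Z(1),\dots$ be random vectors in $[0,\infty)^m$, with $Z(0)$ bounded. Suppose that there are constants $\alpha\in(0,1)$ and $c$ such that, for all $i\in[m]$ and $n\ge0$,
\begin{equation}\label{eq:tool}
Z_i(n+1)\le\max\big\{Z_i(n)+\xi_i(n),\ \alpha\norm{Z(n)}+c\big\}.
\end{equation}
Here $\xi_i(n)$ is a bounded random variable with negative mean, which is independent of $Z(n)$ and whose law does not depend on $n$. Then $\sup_n\E{e^{\kappa\norm{Z(n)}}}<\infty$ for some $\kappa>0$.
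\end{lemma}

\begin{proof}
The function $\kappa\mapsto\E{e^{\kappa\xi_i(n)}}$ equals one at $\kappa=0$ and has negative derivative there. Fix $\kappa>0$ such that $\eta:=\max_i\E{e^{\kappa\xi_i(n)}}<1$, and let $x_n=\sum_i\E{e^{\kappa Z_i(n)}}$. Then $\E{e^{\kappa\norm{Z(n)}}}\le x_n$, so Jensen's inequality gives $\E{e^{\kappa\alpha\norm{Z(n)}}}\le x_n^\alpha$. Exponentiating \eqref{eq:tool}, bounding the maximum by the sum, and using independence, we get
\[
x_{n+1}\le\eta x_n+me^{\kappa c}x_n^{\alpha}.
\]
Since $\eta<1$ and $\alpha<1$, there is $M\ge x_0$ with $\eta M+me^{\kappa c}M^\alpha\le M$. By induction, $x_n\le M$ for all $n$.
\end{proof}

\section{Proofs of the Main Results}

The three proofs can be read independently of each other.

\subsection{Proof of Theorem~\ref{thm:renewal}}\label{app:renewal}

Define the \emph{$i$-cost} of a vehicle to be $1$ if it enters at on-ramp $i$, $k_i$ if it is any other $i$-vehicle, and $0$ otherwise. Let $A_i(t)$ be the total $i$-cost of the arrivals in step $t$, and let $k=\max_ik_i$. Then $A_i(t)\le mk$, and by hypothesis we can choose $\alpha\in(0,1)$ such that
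\[
\E{A_i(t)}=\lambda_i+k_i(\rho_i-\lambda_i)<\alpha\qquad\text{for all }i\in[m].
\]

Let cycle $\ell$ begin at step $t_\ell$, and let $W_i(\ell)$ be the total $i$-cost of the vehicles then waiting. These are exactly the vehicles released in that cycle. By (VC3), $t_1\le\lceil\Tfree/\tau\rceil$. By \eqref{eq:persist}, at most $B=\Texit/\tau+1$ steps from $t_1$ onward are irregular. Lemma~\ref{lem:service} shows that on-ramp $i$ uses up its quota within $W_i(\ell)+C$ steps, where $C=B+k\bar n\ge1$. Hence
\[
t_{\ell+1}\le\bar t_\ell:=t_\ell+\norm{W(\ell)}+C.
\]
For $t_\ell\le t<t_{\ell+1}$, define
\[
Z_i(t)=\alpha(\bar t_\ell-t)+\sum_{s=t_\ell}^{t-1}A_i(s).
\]
The unused quota of on-ramp $i$ is at most $t_{\ell+1}-t$, and the rest of its queue arrived during the current cycle. Thus $\alpha Q_i(t)\le Z_i(t)$.

If $t+1<t_{\ell+1}$, then $Z_i(t+1)=Z_i(t)+A_i(t)-\alpha$. If $t+1=t_{\ell+1}$, then $W_j(\ell+1)=\sum_{s=t_\ell}^{t}A_j(s)\le Z_j(t)+mk$ for every $j$, and so
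\[
Z_i(t+1)=\alpha\big(\norm{W(\ell+1)}+C\big)\le\alpha\norm{Z(t)}+mk+C.
\]
Therefore \eqref{eq:tool} holds with $\xi_i(t)=A_i(t)-\alpha$. The queues are bounded up to step $\lceil\Tfree/\tau\rceil$, and $Z$ is bounded at that step. Applying Lemma~\ref{lem:tool} from there completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:drr}}\label{app:drr}

We use one deterministic fact about the update rule, which is proved after the main argument: there is a constant $B$ such that
\begin{equation}\label{eq:irregular}
\text{on every sample path, at most $B$ steps are irregular.}
\end{equation}

Choose $\alpha\in(0,1)$ with $\alpha^m>k_i\rho_i$ for all $i$. Then choose a multiple $T$ of $\Tcyc$ so large that
\[
s_i:=\alpha^m\Big(\frac{T-B}{k_i}-\bar n\Big)>\rho_iT\qquad\text{for all }i\in[m].
\]
For an $i$-vehicle $e$, let $d_i(e)\in\{0,\dots,m-1\}$ be the number of links that precede link $i$ on its trip. Define
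\[
Z_i(t)=\sum_{e}\alpha^{d_i(e)},
\]
where the sum is over the $i$-vehicles waiting in any queue at the beginning of step $t$. The vehicles with $d_i(e)=0$ are those at on-ramp $i$. Every other $i$-vehicle is also an $(i-1)$-vehicle, with $d_i(e)=d_{i-1}(e)+1$. Hence
\begin{equation}\label{eq:contraction}
Q_i(t)\le Z_i(t)\le Q_i(t)+\alpha Z_{i-1}(t).
\end{equation}

Let $t$ be a multiple of $T$, and let $A_i$ be the number of $i$-vehicles that arrive in the steps $t,\dots,t+T-1$. Then $A_i\le mT$, $\E{A_i}=\rho_iT$, and $A_i$ is independent of $Z(t)$. Each arrival of an $i$-vehicle adds at most $1$ to $Z_i$, and each release of one removes at least $\alpha^m$. There are two cases.
\begin{itemize}
\item[(i)] If $Q_i(t)<T$, then \eqref{eq:contraction} gives
\[
Z_i(t+T)\le\alpha Z_{i-1}(t)+(m+1)T.
\]
\item[(ii)] If $Q_i(t)\ge T$, then each cycle within these $T$ steps begins with at least $\Tcyc$ vehicles at on-ramp $i$, because at most one leaves per step. So the on-ramp has unused quota at each of these steps. By Lemma~\ref{lem:service}, \eqref{eq:irregular}, and $k_i\ge1$, the number of $i$-vehicles released is $D+D'\ge(T-B)/k_i-\bar n$. Hence
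\[
Z_i(t+T)\le Z_i(t)+A_i-s_i.
\]
\end{itemize}
Since $\E{A_i-s_i}<0$, Lemma~\ref{lem:tool} applies to $Z(0),Z(T),Z(2T),\dots$, with $\xi_i=A_i-s_i$ and $c=(m+1)T$. Finally, $Q_i(t')\le Z_i(t)+T$ for $t\le t'<t+T$, which gives the bound at all steps.

\subsubsection*{\underline{Proof of \eqref{eq:irregular}}}

We first bound the number of increases. As observed by \citet{PSI22}, a large $g$ forces a long pause. Let $H=(m+1)(\Tfree+\Texit)$, and fix a positive integer $b$ with $\beta^b\theta^\circ>H(1+\gamma_2/\Tper)$. Suppose that a $b$-th increase occurs, at time $u$. It leaves $g\ge\beta^b\theta^\circ$, and each update lowers $g$ by at most $\gamma_2$. So $g>H$ throughout $[u,u+H]$, and each on-ramp releases at most once in this interval. The interval therefore contains $\Tfree+\Texit$ consecutive seconds without a release, which empty the road by (VC3). By \eqref{eq:persist}, all later vehicles stay nominal. Thus $X_f=0$ at all updates after $u+H+\Tper$, and none of these is an increase. Consequently, every sample path has at most $\bar b=b+1+\lceil H/\Tper\rceil$ increases, and $g\le\bar g:=\sum_{j=1}^{\bar b}\beta^j\theta^\circ$ at all times.

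Now let $u$ be zero or the time of an increase, and let $u'\le\infty$ be the time of the next increase. Each update in between lowers $X_f$ by at least $\gamma_1$ and $g$ by $\gamma_2$, until they reach zero. So $X_f=g=0$ at all updates in $[u+H',u')$, where
\[
H'=\Tper\big\lceil\max\{\bar X/\gamma_1,\ \bar g/\gamma_2\}\big\rceil.
\]
Consider a step that begins in $(u+H'+\Texit,\,u'-\Tper]$. By the definition of $X_f$, every vehicle in the safety mode at time $u+H'$ was cruising at $V_f$, and there has been no violation since then. By (VC1)--(VC2), the vehicles present at that time have left, and those released later are nominal. The step is therefore regular. Each of the at most $\bar b+1$ intervals $[u,u')$ thus contains at most $(H'+\Texit+\Tper)/\tau+2$ irregular steps, which proves \eqref{eq:irregular}. \qed

\subsection{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Let $\bar A_i(t)$ be the number of $i$-vehicles that arrive before step $t$. Each of them is waiting, is on the road, or has crossed the given point of link $i$. Hence $\sum_jQ_j(t)\ge\bar A_i(t)-\bar n-D(t)$. If $\rho_i>1$, the right side tends to infinity almost surely, by the strong law of large numbers. Fatou's lemma then gives $\sum_j\E{Q_j(t)}\to\infty$, so the freeway is not under-saturated. \qed

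\end{document}
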